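# A sharp form of the equivalence theorem for strong Cantor realisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders proved that ten tasks about regulated functions are computationally equivalent to a strong Cantor realiser. We extend his equivalences to every *solid* class of regulated functions and determine exactly which of these classes retain the strength of a strong Cantor realiser. Bounded variation does not. We show that strong Cantor realisers lie strictly between Cantor realisers and Baire realisers, with infinitely many degrees in the lower gap. The method also gives an independence result and two separations in higher-order reverse mathematics.

## 1. Introduction

Put $I=[0,1]$. Computability means Kleene's S1–S9 [9], with $\exists^2$ always available. A *realiser* of a problem is a possibly partial functional that answers correctly on every valid input.

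For $F$ of type 2, write $\mathsf P\le_F\mathsf Q$ if every realiser of $\mathsf Q$, together with $F$, computes a realiser of $\mathsf P$. We omit $F$ when it is not needed. All our reductions are uniform. Each non-reduction is witnessed by one realiser that defeats all algorithms.

The *levels* of $H:I\to\mathbb N$ are the sets $H^{-1}(n)$ for $n\ge1$. Consider the problem of finding a zero of $H$ under one of these promises:

- $\mathsf C_k$ ($k\ge1$): every level has at most $k$ elements;
- $\mathsf C_{\rm fin}$: every level is finite;
- $\mathsf C_{\rm cc}$: every level is countable and compact.

Up to trivial coding, realisers of $\mathsf C_1$ are the *Cantor realisers*, and realisers of $\mathsf C_{\rm fin}$ are the *strong Cantor realisers* of [1]. A *Baire realiser* finds a point in the intersection of a sequence of dense open sets, so it solves $\mathsf C_{\rm cc}$.

### Known results

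The main theorem of Sanders [1] says that, for regulated $f,g:I\to\mathbb R$, each of the following tasks is equivalent to $\mathsf C_{\rm fin}$. We keep his lettering. Find:

- (b) points $a,b$ such that $\{x:f(a)\le f(x)\le f(b)\}$ is infinite;
- (c) a continuity point of $f$;
- (d) a point where $f$ is quasi-continuous (or lower semicontinuous, or Darboux);
- (e) a continuity point in a given interval;
- (f) a rational discontinuity point or an irrational continuity point;
- (g) a point where $f,g$ are both continuous or both discontinuous;
- (h) as in (f), with $\mathbb Q$ replaced by a dense set $D$ given with an injection into $\mathbb N$;
- (i) a zero of $f$, if $0\le f\le1$ and $\int_0^1f=0$;
- (j) a point $x\in(0,1)$ where the indefinite integral of $f$ has derivative $f(x)$;
- (k) a point that is not a strict local maximum, if all discontinuities of $f$ are removable.

Sanders also allows $D$ in (h) to be given as a union of finite sets. That variant solves $\mathsf C_{\rm fin}$ already for $f=0$, so it is insensitive to the function class.

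Later work obtained similar equivalences for Baire realisers [2] and in reverse mathematics [3, 4], including versions for bounded variation (BV) [3]. Normann and Sanders showed that no type-2 functional computes a Cantor realiser and that weak Cantor realisers do not compute Cantor realisers (see [5, 7]). For harder tasks, such as enumerating all discontinuities, they showed that BV and regulated functions are interchangeable [6].

Sanders argues in [1] that his equivalences depend on using $\mathsf C_{\rm fin}$ rather than $\mathsf C_1$. To my knowledge, neither reduction in $\mathsf C_1\le\mathsf C_{\rm fin}\le\mathsf{Baire}$ was known to be strict, and BV had not been separated from the regulated functions for these tasks.

### New results

For regulated $f$, let $j_f(x)$ be the larger of the one-sided jumps $|f(x\pm)-f(x)|$ (only one side counts at an endpoint). Put
$$w_f(n)=\#\{x:j_f(x)\ge2^{-n}\}<\infty .$$
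Given $H$, let $h_H(x)=2^{-H(x)}$ if $H(x)>0$, and $h_H(x)=0$ otherwise. If $H$ has finite levels, call $h_H$ a *spike function*. All its one-sided limits vanish.

A nonempty class $\mathcal K$ of regulated functions is *solid* if it contains each spike function $h$ for which there are $f,g\in\mathcal K$ with
$$w_h(n)\le w_f(n)+w_g(n)+n\quad\text{for all large }n.$$
Let $\mathsf C(\mathcal K)$ be $\mathsf C_{\rm fin}$ restricted to those $H$ with $h_H\in\mathcal K$.

**Theorem A.** *Let $\mathcal K$ be solid.*

1. *Each of (b)–(k), restricted to $\mathcal K$, is equivalent to $\mathsf C(\mathcal K)$.*
2. *These tasks are equivalent to $\mathsf C_{\rm fin}$ if and only if $\mathcal K$ contains every spike function. Otherwise $\mathsf C_{\rm fin}\not\le_F\mathsf C(\mathcal K)$ for every universally measurable $F$.*

The theorem of [1] is the case of all regulated functions. The class BV, Wiener's classes $BV_p$ and Waterman's classes $\Lambda BV$ are all solid and strictly weaker (Section 5). Universally measurable oracles include all Borel functionals and the Suslin functional $\mathsf S^2$.

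The main work is the next theorem. It involves two *total* problems. Given an arbitrary $Y:I\to\mathbb N$, find distinct $x_0,x_1,\dots\in I$ such that:

- $\mathsf{Lin}$: $Y(x_j)\le j$ for all large $j$;
- $\mathsf{Inf}$: some value occurs infinitely often among the $Y(x_j)$.

Both always have solutions, since some fibre of $Y$ is infinite.

**Theorem B.** *For every universally measurable $F$:*

1. $\mathsf C_{\rm fin}\not\le_F\mathsf{Lin}$;
2. $\mathsf C_{\rm cc}\not\le_F\mathsf{Inf}$;
3. $\mathsf C_{k+1}\not\le_F\mathsf C_k$ *for all $k\ge1$.*

The realiser in part 3 is undefined on invalid inputs, as permitted in [1]. Since clearly $\mathsf C_{\rm fin}\le\mathsf{Inf}$, we obtain
$$\mathsf C_1<\mathsf C_2<\dots<\mathsf C(BV)<\mathsf C_{\rm fin}<\mathsf C_{\rm cc}\le\mathsf{Baire}.$$

This also limits how far "regulated" can be enlarged. If $H$ has countable compact levels, then $h_H$ is upper semicontinuous, is continuous exactly at the zeros of $H$, and has Riemann integral $0$. So strong Cantor realisers do not solve (c), (i) or (j) for bounded upper semicontinuous functions with countably many discontinuities.

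The hypothesis on $F$ cannot be dropped in ZFC. Let $\mathsf S^2_2$ be the functional deciding $\Sigma^1_2$ statements.

**Theorem C.** *Under CH, $\mathsf C_{\rm fin}\le_F\mathsf C_1$ for some $F$. The statement $\mathsf C_{\rm fin}\le_{\mathsf S^2_2}\mathsf C_1$ is independent of ZFC, if ZFC is consistent.*

Finally, $\mathsf{NIN}$ says that there is no injection $I\to\mathbb N$, and $\mathsf{NIN}_{\rm alt}$ says that $I$ is not the union of a sequence of finite sets [3]. Strong systems are known not to prove $\mathsf{NIN}$ [5, 8]. We separate the principles above it. In Kohlenbach's framework [13], let $T=\mathsf{RCA}_0^\omega+(\mathsf S^2)+\mathsf{QF\text{-}AC}^{0,1}$ with full induction.

**Theorem D.**

1. *$T+\mathsf{NIN}+$"every BV function has a continuity point" does not prove $\mathsf{NIN}_{\rm alt}$.*
2. *$T+\mathsf{NIN}_{\rm alt}$ proves neither the Baire category theorem for $I$ nor that $I$ is not the union of a sequence of closed null sets. Sets are given by characteristic functions.*

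**Method.** An adversary answers every query to $H$ with a positive label. When the algorithm calls its oracle on a function $Y$, the adversary runs the computation of $Y(z)$ for a random $z$. It then replaces $z$ by several copies carrying the same labels. These copies receive the same $Y$-value, so they provide an answer to the call.

The use of supports and copies is borrowed from Cohen's symmetric models, and the reservoirs of unused labels are borrowed from Mathias forcing. We write $\lambda$ for Lebesgue measure and use standard measure theory as in [10].

## 2. A normal form for computations

Fix a Borel decoding map $\rho:\mathbb N^{\mathbb N}\to I$ and a Borel choice $\kappa$ of canonical codes, with $\kappa\circ\rho$ computable from $\exists^2$. Consider computations from $\exists^2$, $F$, a function $H:I\to\mathbb N$, and a partial map $\Phi:\mathbb N^I\to I^{\mathbb N}$.

Formally, $H$ is the type-2 object $H\circ\rho$. The map $\Phi$ is the type-3 object sending $G$ to digit number $G(00\dots)$ of the canonical code of $\Phi(Y)$, where $Y(x)=G(1^\frown\kappa(x))$.

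Kleene's schemes never introduce new arguments of type above 1 into such a computation. A configuration therefore consists of an index, finitely many numbers and elements of $\mathbb N^{\mathbb N}$, and a record of the positions of the higher-type arguments. Adding auxiliary configurations gives a Polish space $S$ of *states*, with a Borel partition into four kinds.

- **Output.** The value of $s$ is $r(s)\in\mathbb N$.
- **Sequence.** Evaluate the states $a(s,i)$ for $i\in\mathbb N$, obtaining $\alpha\in\mathbb N^{\mathbb N}$. Continue with the state $b(s,\alpha)$.
- **Query.** Continue with $b(s,H(q(s)))$, where $q(s)\in I$.
- **Call.** Evaluate $a(s,x)$ for all $x\in I$, obtaining $Y:I\to\mathbb N$. If $Y\in\operatorname{dom}\Phi$, continue with $b(s,\Phi(Y))$.

Indeed, S1–S3 and S7 are outputs. The schemes S4–S6 and S9 are sequences in which $a(s,i)$ does not depend on $i$. The scheme S8 is a sequence followed by an output for $\exists^2$ or $F$, by a query for $H$, and by a call for $\Phi$. Invalid indices loop.

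The maps $r,a,b,q$ do not depend on $H$ or $\Phi$. They are Borel apart from applications of $F$, so they are universally measurable. Applying them to Lebesgue measurable maps therefore gives Lebesgue measurable maps.

Convergence is defined inductively by the four rules, and a state that continues has the value of its continuation. Each convergent state has an ordinal *rank* exceeding the ranks of its continuation and of all states it evaluates.

## 3. Labellings

Fix a countably infinite supply of variables. The letters $t,v$ denote finite sets of variables, and $I^\emptyset$ is a single point of measure 1.

A *patch* with *support* $t$ is a Borel map from a Borel subset of $I^t$ to $I$ with this property: whenever all coordinates but one are fixed, each value is taken only on a null set. Constants are patches with empty support. We also regard a patch as a partial map on $I^v$ for any $v\supseteq t$.

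Patches with different supports agree only on a null set. This follows from Fubini's theorem, applied to a variable lying in just one of the supports.

A *labelling over $v$* is a countable set $p$ of pairs $(u,\ell)$, where $u$ is a patch with support contained in $v$ and $\ell\ge1$ is its *label*, such that
$$p_y=\{(u(y),\ell):(u,\ell)\in p,\ u(y)\text{ is defined}\}$$
is a function for almost every $y\in I^v$. Think of $p_y$ as a countable part of $H$. A *reservoir* for $p$ is an infinite set of labels not used in $p$.

**Lemma 1 (covering).** *Let $p$ be a labelling over $v$ with reservoir $R$, and let $q:I^v\to I$ be measurable. One can add to $p$ continuous patches with compact domains and distinct labels from $R$, obtaining a labelling $p'$ with $q(y)\in\operatorname{dom}p'_y$ almost everywhere.*

*Proof.* We first show, by induction on $|v|$, that there are patches $u_0,u_1,\dots$ with $q(y)\in\{u_m(y):m\in\mathbb N\}$ almost everywhere. We may assume $q$ is Borel. For $i\in v$ consider the Borel set
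$$A_i=\{y:\lambda\{c:q(y[i:=c])=q(y)\}>0\}.$$
The restriction of $q$ to the complement of $\bigcup_iA_i$ is a patch. For each $y\in A_i$, almost every sequence $(c_m)\in I^{\mathbb N}$ satisfies $q(y)=q(y[i:=c_m])$ for some $m$. By Fubini, one sequence works for almost all $y\in A_i$. The maps $y\mapsto q(y[i:=c_m])$ involve fewer variables, so the induction hypothesis applies to them.

Next, delete from the domain of $u_m$ every point where it agrees with a patch of the same support that occurs in $p$ or among $u_0,\dots,u_{m-1}$. Together with $p$, the remaining patches still cover $q$.

By Lusin's theorem, split each remaining domain, up to a null set, into countably many disjoint compact sets on which the patch is continuous. Give each piece its own label from $R$. A new patch never agrees with another patch of the same support, and agrees with one of different support only on a null set. So the result is a labelling. ∎

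Let $p$ be a labelling over $v\cup\{z\}$, where $z\notin v$. For $c\in I$, obtain $p[c]$ by substituting $c$ for $z$ in every patch, keeping the labels. Sections of patches are patches, and $p[c]_y=p_{(y,c)}$. For nonempty countable $Z\subseteq I$ put $p[Z]=\bigcup_{c\in Z}p[c]$.

**Lemma 2 (copying).** *Let $p$ be a labelling over $v\cup\{z\}$, let $n:I^v\times I\to\mathbb N$ be Borel, let $E\subseteq I$ have positive measure, and let $\varepsilon>0$. There are distinct $c_0,c_1,\ldots\in E$ with $c_j\to c_0$ such that, for $Z=\{c_j:j\ge0\}$, the set $p[Z]$ is a labelling and*
$$\lambda\{y:n(y,\cdot)\text{ is not constant on }Z\}<\varepsilon .$$

*Proof.* Let $W$ be the Borel set of pairs $(c,c')$ such that $p_{(y,c)}\cup p_{(y,c')}$ is a function for almost all $y$. We claim that $W$ is conull.

Consider a conflict $u(y,c)=u'(y,c')$ between patches with different labels. If one of the patches does not involve $z$, this is a conflict inside $p_{(y,c)}$ or inside $p_{(y,c')}$, which is a null event. If both involve $z$, then for fixed $y,c'$ the equation holds for a null set of $c$. This proves the claim.

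Choose a Borel set $E'\subseteq E$ of positive measure all of whose points $c$ have conull section $W_c$. The metric
$$d(c,c')=|c-c'|+\lambda\{y:n(y,c)\ne n(y,c')\}$$
has Borel balls. It is separable, since the topology of convergence in measure is separable and metrisable. Hence there is $c_0\in E'$ all of whose $d$-balls meet $E'$ in positive measure; otherwise countably many null sets would cover $E'$.

For $j\ge1$ choose a new point $c_j\in E'\cap\bigcap_{i<j}W_{c_i}$ with $d(c_j,c_0)<\varepsilon2^{-j}$. These points are as required. ∎

## 4. Proof of Theorem B

We treat the three parts together. The table says when an injective sequence $(x_j)$ is *good* for $Y$, when a labelling over $v$ is *admissible*, and when $H$ is *legal*.

| Case | Good for $Y$ | Admissible | Legal |
|---|---|---|---|
| 1 | $Y(x_j)\le j$ eventually | each label has finitely many patches | levels finite |
| 2 | some value occurs infinitely often | each $\Gamma_\ell=\{(y,x):(x,\ell)\in p_y\}$ is compact in $I^v\times I$ | levels countable and compact |
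| 3 | some $Y(x_j)=0$ | each label has at most one patch | levels of size $\le k+1$ |

Admissibility is preserved by adding variables, by Lemma 1, and by passing to $p[c]$. It is preserved by passing to a labelling $p[Z]$ if $Z$ is finite in Case 1 or compact in Case 2. In the latter case, the new $\Gamma_\ell$ is a projection of the compact set $\Gamma_\ell\cap\{z\in Z\}$.

A *selector* is a map $\Phi$ sending each $Y$ in its domain to a sequence good for $Y$. In Cases 1 and 2, selectors are total, so they realise $\mathsf{Lin}$ and $\mathsf{Inf}$ respectively. In Case 3, the domain consists exactly of the $Y$ whose levels have size at most $k$, so a selector computes a realiser of $\mathsf C_k$. It suffices to build a selector from which no algorithm finds a zero of every legal $H$.

### Conditions

A *list* is a countable well-ordered sequence of injective sequences in $I$. A selector *follows* a list $L$ if, for each $Y$ in its domain, it returns the first entry of $L$ good for $Y$ whenever there is one.

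Every list is followed by some selector: continue it to a well-ordered enumeration of all injective sequences and always choose the first good entry. Call such selectors *minimal*.

A *condition* is a triple $P=(v,p,L)$, with $p$ an admissible labelling over $v$ and $L$ a list. A condition $(v',p',L')$ *extends* $P$ if:

- $v'\supseteq v$ and $p'\supseteq p$;
- no label used in $p$ gains a new patch;
- $L$ is an initial segment of $L'$.

It is an *$R$-extension* if moreover $v'=v$ and all new labels lie in $R$. The union of a sequence of successive extensions over $v$ is again an extension.

A *world* is a pair $(H,\Phi)$, with $H:I\to\mathbb N$ arbitrary and $\Phi$ a selector. It *obeys* $P_y$ if $H\supseteq p_y$ and $\Phi$ follows $L$.

A *random state* over $v$ is a measurable map $s:B\to S$ with $B\subseteq I^v$ measurable. We say that $P$ *settles $s$ with value $n$*, where $n:I^v\to\mathbb N$ is Borel, if for almost all $y\in B$:

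> in every world obeying $P_y$, the state $s(y)$ diverges or has value $n(y)$.

This persists when $p$ grows and $L$ is lengthened. Fubini's theorem gives:

**(S)** If $(v\cup\{z\},p,L)$ settles $s$ with value $n$, then for almost all $c$ the triple $(v,p[c],L)$ is a condition settling $s(\cdot,c)$ with value $n(\cdot,c)$.

An *obstruction* is a triple $(P,R,s)$ such that $R$ is a reservoir for $P$ and no $R$-extension of $P$ settles $s$. The domain of $s$ then has positive measure.

**Fusion.** Let $P$, a reservoir $R$ and random states $s_0,s_1,\dots$ be given. Split $R$ into infinite sets $R_i$ and try to settle the $s_i$ successively by $R_i$-extensions. Either the union is an $R$-extension settling all $s_i$, or we reach an obstruction $(P',R_i,s_i)$ with $P'$ an $R$-extension of $P$.

In particular, suppose the domain of an obstruction is partitioned, up to a null set, into countably many measurable pieces. Then, after extending the condition and shrinking the reservoir, the restriction to some piece is an obstruction.

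Finally, let $s:B\to S$ be a random state over $v$, and let $P'$ be a condition over $v'\supseteq v$. A random state $s'$ on $B'\subseteq B\times I^{v'\setminus v}$ is *$P'$-below* $s$ if for almost all $y\in B'$:

**(↓)** In every world obeying $P'_y$ in which $s(y{\restriction}v)$ converges, $s'(y)$ converges with smaller rank.

### The main step

**Lemma 3.** *Let $(P,R,s)$ be an obstruction, with $P=(v,p,L)$. Then one of the following holds.*

*(i) There is an obstruction $(P',R',s')$ such that $P'$ extends $P$ and $s'$ is $P'$-below $s$.*

*(ii) We are in Case 3, and there are a labelling $p^*\supseteq p$ over $v$ with at most $k+1$ patches per label, and a list $L^*$ lengthening $L$, with the following property. For a positive-measure set of $y$, the state $s(y)$ diverges in every world with $H\supseteq p^*_y$ and $\Phi$ following $L^*$.*

*Proof.* By fusion we may assume that all $s(y)$, for $y$ in the domain $B$, are of the same kind. Suppose that (i) and (ii) fail. Fusion then gives:

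**(∗)** Let $P'$ extend $P$ and have reservoir $R'$. Any countably many random states that are $P'$-below $s$ are settled by a single $R'$-extension of $P'$.

We will settle $s$ by an $R$-extension of $P$, a contradiction. There are countably many steps. Each uses its own infinite part of $R$, set aside in advance.

*Output.* The condition $P$ already settles $s$, using a Borel version of $r(s(y))$.

*Sequence.* By (∗), settle all $a(s(y),i)$, with values $\alpha(y)(i)$. Now $b(s(y),\alpha(y))$ is below $s$. Settle it by (∗). This settles $s$ with the same value.

*Query.* By Lemma 1, extend to $p'$ so that $\ell(y)=p'_y(q(s(y)))$ is defined almost everywhere on $B$. The function $\ell$ is measurable, and $b(s(y),\ell(y))$ is below $s$. Settling it settles $s$.

*Call.* In a world where $s(y)$ converges, let $Y_y(x)$ be the value of $a(s(y),x)$. For a new variable $z$, the random state $a(s(y),z)$ is below $s$ under any condition.

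**Claim.** There are an $R$-extension $Q$ of $P$ and an injective sequence $\mathbf x$ such that, for almost all $y\in B$, the sequence $\mathbf x$ is good for $Y_y$ in every world obeying $Q_y$ in which $s(y)$ converges.

Assume the Claim, and let $L^+$ be the list of $Q$ with $\mathbf x$ appended. Only countably many points $x$ occur in $L^+$. By (∗), settle all the corresponding $a(s(y),x)$, with values $n_x(y)$.

Let $\mathbf w(y)$ be the first entry of $L^+$ that is good according to these values, or $\mathbf x$ if there is none. Goodness is a Borel property of the values, so $\mathbf w$ is measurable. For almost all $y$, every obeying world in which $s(y)$ converges has $\Phi(Y_y)=\mathbf w(y)$. Hence $b(s(y),\mathbf w(y))$ is below $s$, and settling it settles $s$.

It remains to prove the Claim. Whenever we use Lemma 2, we first remove from $E$ the null sets excluded by (S) for the states settled so far.

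*Case 3.* Add a variable $z$ and use (∗) to settle $a(s(y),z)$, with labelling $p'$ and value $n(y,z)$. If $n=0$ almost everywhere on $B\times I$, choose $c$ as in (S) with $n(\cdot,c)=0$ almost everywhere on $B$. Then $p'[c]$ and any $\mathbf x$ starting with $c$ will do.

Otherwise there is $\varepsilon>0$ such that
$$E=\{c:\lambda\{y\in B:n(y,c)>0\}>\varepsilon\}$$
has positive measure. Apply Lemma 2 and put $p^*=p'[\{c_0,\dots,c_k\}]$. For a positive-measure set of $y\in B$ we have
$$n(y,c_0)=\dots=n(y,c_k)>0 .$$
For almost all such $y$, convergence of $s(y)$ in an obeying world would give $Y_y$ a level with more than $k$ points. Then $Y_y\notin\operatorname{dom}\Phi$, which is impossible. So (ii) holds, contrary to assumption.

*Case 2.* For $i=0,1,\dots$ do the following. Add a variable $z$ and settle $a(s(y),z)$, with value $n_i(y,z)$. Apply Lemma 2 with $\varepsilon=2^{-i}$ to get a countably infinite compact set $Z_i$, and substitute $Z_i$ for $z$.

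This gives successive extensions over $v$. Their union $Q$ settles $a(s(y),c)$ with value $n_i(y,c)$ for every $c\in Z_i$. For almost all $y$, some $n_i(y,\cdot)$ is constant on $Z_i$. So any injective enumeration $\mathbf x$ of $\bigcup_iZ_i$ will do.

*Case 1.* Now each round may keep only finitely many copies. We decide how many after seeing the next round.

Take new variables $z_0,z_1,\dots$. We construct extensions $P_i$ of $P$ over $v\cup\{z_i\}$ settling $a(s(y),z_i)$ with value $n_i(y,z_i)$, disjoint finite sets $Z_i$, and numbers $N_i$ such that
$$E_i=\{c:\lambda\{y\in B:n_i(y,c)>N_i\}<2^{-i}\}$$
has positive measure. A suitable $N_i$ always exists, because these sets increase to $I$ as $N_i\to\infty$. Obtain $P_0$ from (∗).

Given $P_i$ and $N_i$, use (∗) to extend $P_i$ to a condition $P_i'$ over $v\cup\{z_i,z_{i+1}\}$ settling $a(s(y),z_{i+1})$, with value $n'(y,z_i,z_{i+1})$. Apply Lemma 2 to its labelling, with the variable $z_i$, the function $n_i$, the set $E_i\setminus\bigcup_{m<i}Z_m$, and $\varepsilon=2^{-i}$. This yields $c_0,c_1,\dots$. Put
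$$n_{i+1}(y,z)=n'(y,c_0,z)$$
and choose $N_{i+1}$. Only now set $Z_i=\{c_0,\dots,c_{N_{i+1}}\}$. Obtain $P_{i+1}$ from $P_i'$ by substituting $Z_i$ for $z_i$. By (S), it has the required property.

Let $Q$ consist of all labelled patches with support contained in $v$ that occur in some $P_i$, together with the union of the lists. Such patches persist from $P_i$ to $P_{i+1}$, so they form a labelling. A label used in $P_i$ has finitely many patches in $P_{i+1}$, all with support contained in $v$, and it never gains another. Labels used in $P$ gain none. Hence $Q$ is an $R$-extension of $P$. It settles $a(s(y),c)$ with value $n_i(y,c)$ for each $c\in Z_i$.

Let $\mathbf x$ list $Z_0,Z_1,\dots$ in that order. For $i\ge1$, every element of $Z_i$ has position at least $|Z_{i-1}|>N_i$. Outside a set of $y\in B$ of measure less than $2\cdot2^{-i}$, we have $n_i(y,c)\le N_i$ for all $c\in Z_i$. The Borel–Cantelli lemma now gives the Claim. ∎

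**Lemma 4.** *Let $(P,R,s)$ be an obstruction with $P=(\emptyset,p,L)$. There are a legal $H$ and a list $L'$ lengthening $L$ such that $s$ diverges in $(H,\Phi)$ for every selector $\Phi$ following $L'$.*

*Proof.* Starting from the given obstruction, we construct obstructions $(P_m,R_m,s_m)$, with $P_m=(v_m,p_m,L_m)$ and nonempty compact domains $K_m$.

Suppose Lemma 3(i) holds at stage $m$. Partition the domain of $s'$, up to a null set, into countably many compact sets at *every* point $y$ of which (↓) holds and $(p_m)_y$ is a function. By fusion, pass to an obstruction on one piece $K_{m+1}$. This piece projects into $K_m$.

If this continues forever, compactness gives an assignment $y$ to all the variables with $y{\restriction}v_m\in K_m$ for every $m$. Extend the function $\bigcup_m(p_m)_y$ by zero to obtain $H$, and put $L'=\bigcup_mL_m$. Each level of $H$ is determined by a single admissible labelling, so $H$ is legal. If $\Phi$ follows $L'$, then $(H,\Phi)$ obeys every $(P_m)_y$. Convergence of $s$ would therefore give an infinite descending sequence of ranks.

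If instead Lemma 3(ii) holds at stage $m$, choose $y\in K_m$ in the positive-measure set it provides, with $p^*_y$ a function. Extend $p^*_y$ by zero to a legal $H$, and put $L'=L^*$. Then $s_m(y)$ diverges, and by (↓) so does $s$. ∎

*Proof of Theorem B.* We treat the indices $e=0,1,\dots$ in turn, lengthening a list $L$ that is initially empty. Let $s_m$ be the state computing digit $m$ of the output of algorithm $e$. Apply fusion to these states, starting from $(\emptyset,\emptyset,L)$ with the odd labels as reservoir.

If we reach an obstruction, Lemma 4 gives a longer list and a legal $H_e$ on which some digit diverges.

Otherwise all digits are settled, with values forming some $\alpha\in\mathbb N^{\mathbb N}$. If $\rho(\alpha)$ has no label, give it the label 2. Extend the labelling by zero to a legal $H_e$, and keep the resulting list. For any selector following this list, algorithm $e$ on $H_e$ either diverges or outputs $\rho(\alpha)$, which is not a zero of $H_e$.

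A selector following the union of all these lists defeats every index. ∎

## 5. Proof of Theorem A

**Part 1.** The reductions adapt those of [1]. Note that $\exists^2$ computes one-sided limits of regulated functions.

Suppose we have a realiser of $\mathsf C(\mathcal K)$. Let $f,g\in\mathcal K$, a set $D$ with an injection $\iota$ into $\mathbb N$, and an injection $\varphi:I\to I$ be given. Let $H(x)$ be the least $n\ge1$ such that
$$\max\{j_f(\varphi x),j_g(\varphi x)\}\ge2^{-n}\quad\text{or}\quad\bigl(\varphi x\in D\text{ and }\iota(\varphi x)<n\bigr),$$
and let $H(x)=0$ if there is none. Then $w_{h_H}(n)\le w_f(n)+w_g(n)+n$, so $h_H\in\mathcal K$. We can thus compute a common continuity point of $f$ and $g$ in $\varphi(I)\setminus D$. With affine $\varphi$, this solves (c)–(j).

For (b), take a continuity point $x$ and distinct rationals $q_m\to x$. If $f(q_m)=f(x)$ infinitely often, output $(x,x)$. Otherwise, if $f(q_m)>f(x)$ infinitely often, output $(x,q_m)$ for one such $m$. The remaining case is symmetric.

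For (k), let $\tilde f(x)=\lim_{t\to x}f(t)$. This function is continuous and equals $f$ on a dense set. If it is constant, any continuity point of $f$ will do.

Otherwise find rationals $a,b$ with $\tilde f(a)<\tilde f(b)$. Let $\varphi(t)$ be the point between $a$ and $b$ nearest to $b$ at which $\tilde f$ equals $\tilde f(a)+\frac t2(\tilde f(b)-\tilde f(a))$. This injection is computable from $f$ and $\exists^2$. Strictly between $\varphi(t)$ and $b$ we have $\tilde f>\tilde f(\varphi(t))$. So a continuity point of $f$ in $\varphi(I)$ is not a local maximum.

Conversely, let $h_H\in\mathcal K$ be a spike function. Every answer to (c), (d), (e), (i), (j) or (k) for $h_H$ is a zero of $H$. So is the point $a$ in (b), and so is every answer to (g) for the pair $h_H,0$.

For (f) and (h), take $D=\mathbb Q\cap I$ and first reset $H$ to zero on $D$. The resulting spike function lies in $\mathcal K$ and is continuous on $D$. The answer must therefore be an irrational zero of $H$.

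**Part 2.** If $\mathcal K$ contains every spike function, then $\mathsf C(\mathcal K)=\mathsf C_{\rm fin}$.

Otherwise fix a spike function $h\notin\mathcal K$ and a strictly increasing $\gamma:\mathbb N\to\mathbb N$ with $\gamma\ge w_h$. By solidity, every $f\in\mathcal K$ has $w_f(n)<\gamma(n)$ for infinitely many $n$.

Given a valid input $H$ for $\mathsf C(\mathcal K)$, apply $\mathsf{Lin}$ to $\gamma\circ H$. We obtain distinct $x_j$ with $\gamma(H(x_j))\le j$ for all large $j$. Consequently, for all large $n$, we have $H(x_j)\le n$ for every $j<\gamma(n)$.

If no $x_j$ were a zero of $H$, this would give $w_{h_H}(n)\ge\gamma(n)$ for all large $n$, a contradiction. So a search through the $x_j$ finds a zero. Thus $\mathsf{Lin}$ solves $\mathsf C(\mathcal K)$ with the parameter $\gamma$. Now apply Theorem B(1) to the join of $F$ and $\gamma$. ∎

**Examples.** For $1\le p<\infty$, every function of bounded $p$-variation satisfies $\sum_xj_f(x)^p<\infty$, or equivalently $\sum_n2^{-pn}w_f(n)<\infty$. For spike functions this condition is also sufficient. Hence $BV_p$, and in particular $BV=BV_1$, is solid and omits some spike function.

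For $\Lambda BV$, defined by positive nondecreasing weights $\lambda_i$ with $\sum_i1/\lambda_i=\infty$, the same argument uses the sum $\sum_n2^{-n}\sum_{i\le w_f(n)}1/\lambda_i$.

## 6. Proof of Theorem C

We use Sierpiński's device of countable initial segments. Under CH, well-order $I$ by $\prec$ in type $\omega_1$. Let $F$ provide, for each $x$, an enumeration of $\{x':x'\preceq x\}$. Given $H$ with finite levels, put $H'(x)=0$ if $H(x)=0$, and otherwise
$$H'(x)=1+\bigl\langle H(x),\ \#\{x'\prec x:H(x')=H(x)\}\bigr\rangle .$$
Then $H'$ is computable from $H$, $F$ and $\exists^2$. It has the same zeros as $H$, and its levels have at most one element. So $\mathsf C_{\rm fin}\le_F\mathsf C_1$.

Under $V=L$, the relation "$\beta$ enumerates the reals $\le_L\alpha$" is $\Sigma^1_2$ [11, Ch. 25]. By $\Sigma^1_2$ uniformisation, such an $F$ is computable from $\mathsf S^2_2$.

Under $\mathrm{MA}+\neg\mathrm{CH}$, all $\mathbf\Sigma^1_2$ sets are universally measurable [12]. Theorem B(3) then applies to $\mathsf S^2_2$, so even $\mathsf C_2\le_{\mathsf S^2_2}\mathsf C_1$ fails. ∎

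## 7. Proof of Theorem D

Work in Case 1 or Case 2 of Section 4, with $F$ the join of Feferman's $\mu$ and $\mathsf S^2$. A *term* is a closed term of the language of $\mathsf{RCA}_0^\omega$ with extra constants for $\mu,\mathsf S^2,H,\Phi$ and for parameters from $\mathbb N^{\mathbb N}$.

By normalisation, a term of type 0 is an S1–S8 computation. Selectors are total, so it converges in every world. By Lemma 4 it never occurs in an obstruction over $\emptyset$. Fusion therefore settles countably many such terms using any given reservoir.

We build conditions $P_i$ over $\emptyset$, decreasing reservoirs $R_i$ with $P_{i+1}$ an $R_i$-extension of $P_i$, and a countable set of parameters. By bookkeeping, we treat every term $t$ over these parameters as follows.

- **Type 1.** Settle all $t(m)$, with values forming $\alpha$, and ensure that $\rho(\alpha)$ has a label. If the $\Sigma^1_1$ statement that $\mathsf S^2$ tests at $\alpha$ is true, add a witness as a parameter. Leave infinitely many labels of $R_i$ unused.
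- **Type $0\to1\to0$.** Split $R_i$ into infinite sets $R^*,R^0,R^1,\dots$. Successively for each $n$, seek $\alpha_n\in\mathbb N^{\mathbb N}$ and an $R^n$-extension settling $t(n,\alpha_n)$ with value 0. If all attempts succeed, take the union, add $\langle\alpha_n\rangle_n$ as a parameter, and continue with reservoir $R^*$. If attempt $n$ fails, continue from the current condition with reservoir $R^n$.

Let $H$ be the final labelling extended by zero; it is legal. Let $\Phi$ be a minimal selector following the final list. Let $\mathcal M$ be the set of terms over our parameters modulo hereditary extensional equality: terms of type 0 are equal if they have the same value, and terms of higher type are equal if they send equal terms to equal terms.

This standard construction gives an extensional $\omega$-model, provided each constant respects the equality. Only $\Phi$ needs an argument. Suppose definable $Y,Y'$ agree on all definable reals. The entries of $\Phi(Y)$ and $\Phi(Y')$ are definable, so both sequences are good for both functions. Minimality gives $\Phi(Y)=\Phi(Y')$.

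The model satisfies full induction. It satisfies $\mathsf{QF\text{-}AC}^{1,0}$ by means of $\mu$, and $(\mathsf S^2)$ by the added witnesses.

For $\mathsf{QF\text{-}AC}^{0,1}$, suppose $\mathcal M\models\forall n\,\exists\alpha\ t(n,\alpha)=0$ but attempt $n$ for $t$ failed. Choose a term $u$ with $t(n,u)=0$, and let $\alpha$ be its value. Some later condition settles $t(n,u)$ and all $u(m)$. It is an $R^n$-extension settling $t(n,\alpha)$ with value 0, a contradiction. So all attempts succeeded, and a choice sequence belongs to $\mathcal M$.

Thus $\mathcal M\models T$. By construction, $H$ is positive on every point of $I$ in $\mathcal M$.

**Case 1.** The levels of $H$ are finite, so $\mathsf{NIN}_{\rm alt}$ fails. For $Y\in\mathcal M$, applying $\Phi$ to $2Y$ gives distinct $x_j$ with $Y(x_j)\le j/2$ eventually. Hence $Y$ is not injective, and $\mathsf{NIN}$ holds.

Suppose $f$ has variation at most $V$ in $\mathcal M$. Its one-sided limits along $\mathcal M\cap I$ exist and can be computed along the rationals. In $\mathcal M$, let $H_f(x)$ be the least $n\ge1$ with $j_f(x)\ge2^{-n}$, or 0 if there is none. At most $V2^n$ points of $\mathcal M$ satisfy $1\le H_f\le n$. The argument for Theorem A(2), with $\gamma(n)=4^n$, finds a zero of $H_f$, which is a continuity point of $f$.

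**Case 2.** The selector $\Phi$ shows that every $Y:I\to\mathbb N$ in $\mathcal M$ has an infinite fibre, so $\mathsf{NIN}_{\rm alt}$ holds. Each level of $H$ is countable and compact. Its trace on $\mathcal M$ is therefore closed, nowhere dense, and covered by finitely many rational intervals of arbitrarily small total length. These traces cover the unit interval of $\mathcal M$, so both statements in part 2 fail. ∎
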